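\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\prt}{\partial}
\numberwithin{equation}{section}

\begin{document}

\title[Polytopes with prescribed harmonic moments]
{On the uniqueness of polytopes with prescribed harmonic moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{potential theory, inverse gravimetry, harmonic moments, non-convex polytopes}
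\subjclass[2020]{Primary 31B20; Secondary 44A60, 35R30, 52B70}

\begin{abstract}
Two different Lipschitz polygons of unit density can have the same logarithmic potential near $\infty$. We show that this is a purely planar phenomenon. For $d\ge 3$, a homogeneous Lipschitz polytope in $\bR^d$, of arbitrary shape and topology, is determined together with its density by its harmonic moments, that is, by its Newtonian potential near $\infty$. So is every piecewise constant density with disjoint Lipschitz polytopal interfaces. For $d\ge4$ it suffices that the interfaces be manifolds.

We also prove that the exterior inverse problem of potential theory, recently answered in the negative for smooth plane domains, has an affirmative answer for polytopes in every dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

The inverse problem of potential theory asks whether a homogeneous body can be recovered from the gravitational field that it creates at a distance. Let $E$ be the standard fundamental solution of the Laplacian in $\bR^d$. A bounded, compactly supported density $\rho$ has the potential
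$$u_\rho=E*\rho,\qquad \Delta u_\rho=\rho .$$
Expanding $E(x-y)$ in powers of $y$, one sees that the germ of $u_\rho$ at $\infty$ carries the same information as the \emph{harmonic moments}
$$m_h(\rho)=\int_{\bR^d}h(x)\rho(x)\,dx,\qquad h\ \text{a harmonic polynomial}.$$
By Green's formula, these numbers can also be read off from the Cauchy data of a single solution of $\Delta u=\rho$ on a surface enclosing $\supp\rho$.

P.~S.~Novikov \cite{No} proved uniqueness for bodies of unit density that are star-shaped with respect to a common point. Later theorems impose other global conditions on the shape, such as convexity in a fixed direction, see \cite{Is}. Among smooth bodies some such condition is needed. A ball and a concentric shell of the same volume have the same harmonic moments, and so do certain pairs of Jordan domains \cite{Sa,LL}.

Homogeneous polyhedra are a standard model of irregular gravitating bodies \cite{WS}, and one may hope that flat faces make up for the lack of convexity. Convex polytopes are treated in \cite{GLPR}, and the recovery of the convex hull, under assumptions on the corners, in \cite{Ik}. The non-convex case was studied by Brodsky and Strakhov \cite{Br,SB,BS}. The strongest result known to us is their uniqueness theorem for the class of homogeneous polyhedra in $\bR^3$ homeomorphic to a ball \cite{BS}, see also \cite{Edge}.

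We use the terminology of \cite{GPSS}. A \emph{generalized polytope} in $\bR^d$ is a finite union of $d$-dimensional convex polytopes. A \emph{polytope} is a generalized polytope which is a topological manifold with boundary. It may be disconnected and may have handles and cavities. A polytope is \emph{Lipschitz} if near each boundary point it is, in suitable orthonormal coordinates, the region below the graph of a Lipschitz function.

In the plane there is no uniqueness, even for Lipschitz polygons.

\begin{example}[{\cite[Example~1]{SB}}]\label{ex:hex}
Let $H$ be a regular hexagon, and let $T_1,T_2$ be the two equilateral triangles spanned by its vertices. All harmonic moments of $\chi_{T_1}+\chi_{T_2}-\chi_H$ vanish. Hence the star $T_1\cup T_2$ and the frame $H\setminus\inte(T_1\cap T_2)$ have the same potential outside their union $H$. Likewise, the hexagon $T_1\cap T_2$ has the same harmonic moments as the union of the six triangles that make up $H\setminus(T_1\cup T_2)$.
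\end{example}

Starting from this example, Pasechnik and Shapiro \cite{PS} asked which finite sets in the plane are the vertex sets of two equipotential polygons. They showed that such sets exist in each cardinality $n\ge6$, and in no smaller one. We address the corresponding question in space.

\begin{problem}\label{prob:main}
Can two different homogeneous polytopes in $\bR^d$, $d\ge3$, have the same harmonic moments?
\end{problem}

It costs nothing to let the densities be unknown, and to allow bodies made of several materials, such as a planet with a polyhedral core and mantle.

\begin{definition}
A \emph{layered density} is a finite sum
$$\rho=\sum_j c_j\chi_{P_j},\qquad c_j\in\bR\setminus\{0\},$$
where the $P_j$ are polytopes with pairwise disjoint boundaries. The connected components of these boundaries are the \emph{interfaces} of $\rho$. We call $\rho$ \emph{Lipschitz} if all the $P_j$ are Lipschitz.
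\end{definition}

Densities that agree almost everywhere are identified. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\rho_1,\rho_2$ be layered densities in $\bR^d$ with the same harmonic moments. Then $\rho_1=\rho_2$ in each of the following cases:
\begin{itemize}
\item[(a)] $d=3$ and $\rho_1$ is Lipschitz;
\item[(b)] $d\ge4$;
\item[(c)] $d=3$ and each interface of $\rho_1$ is a sphere or a torus.
\end{itemize}
\end{theorem}

In particular, \emph{the exterior field of a homogeneous Lipschitz polyhedron in $\bR^3$ determines its shape and its density}, whatever its topology. The extra hypotheses in (a) and (c) concern only one of the two densities. Part (c) contains the theorem of \cite{BS}. Some restriction on the interfaces is unavoidable, since in every dimension there are many piecewise constant densities with vanishing harmonic moments, see Remark~\ref{rem:null}.

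Finitely many moments suffice. By a \emph{vertex} of $\rho$ we mean a point at which the tangent cone of some $P_j$ is not a union of parallel lines.

\begin{corollary}\label{cor:finite}
If $\rho_1$ and $\rho_2$ have at most $n$ vertices each, then in Theorem~\ref{th:main} it is enough that their harmonic moments of degree at most $2n-d-1$ coincide.
\end{corollary}

A second classical form of the question assumes that the potentials agree everywhere outside the union of the two bodies. For bodies with connected complements this is the \emph{exterior inverse problem of potential theory}. Gardiner and Sj\"odin \cite{GS} proved uniqueness when one of the bodies is convex. Very recently Lazebnik and Lundberg \cite{LL} found a smooth counterexample in the plane, and announced counterexamples in all dimensions. Polytopes behave in the opposite way.

\begin{theorem}\label{th:ext}
Let $P_1,P_2\subset\bR^d$ be generalized polytopes of unit density whose potentials coincide outside $P_1\cup P_2$. Then $P_1=P_2$ in each of the following cases:
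\begin{itemize}
\item[(a)] $d\ge2$, and $P_1$ and $P_2$ have connected complements;
\item[(b)] $d\ge3$, and $P_1$ and $P_2$ are polytopes.
\end{itemize}
\end{theorem}

We have not had access to the full texts of \cite{Br,SB,BS,Edge,Pa}, and special cases of part (a) with $d\le3$ may be contained in them.

The next statement needs no regularity or connectivity at all.

\begin{theorem}\label{th:hull}
For $d\ge3$, two generalized polytopes of unit density with the same harmonic moments have the same convex hull. If one of them is convex, they coincide.
\end{theorem}

By Example~\ref{ex:hex}, Theorems~\ref{th:main}, \ref{th:ext}(b) and \ref{th:hull} all fail for $d=2$. What our method gives in the plane is a one-sided form of Novikov's theorem. The same example shows that the second polygon cannot be allowed to have a hole.

\begin{theorem}\label{th:plane}
If two simple polygons of unit density have the same harmonic moments and one of them is star-shaped, then they coincide.
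\end{theorem}

Let us outline the proof of Theorem~\ref{th:main}(a). The difference $u$ of the two potentials is a compactly supported $C^1$ piecewise quadratic function. Near an extreme point of its support it is homogeneous, and its Laplacian is described by two Jordan curves on a sphere. We differentiate $u$ in a direction transversal to the Lipschitz interface. The result is a piecewise linear function whose convex creases all lie over one Jordan curve. Such a function obeys a minimum principle, and this forces $u$ to have constant sign near the point. That turns out to be incompatible with the Jordan curve theorem.

The smoothness relations \eqref{eq:jump} and \eqref{eq:conf} below are standard in spline theory, see \cite{Bi}. Lemma~\ref{lm:min} and the angle count in the proof of Theorem~\ref{th:hull} are arguments familiar from the rigidity theory of plane graphs \cite{CDR,RSS}. Differentiating the potential in a direction in which the density is monotone is the device behind the classical uniqueness theorems \cite{No,Is}. There it is applied globally and to both bodies. Here it is applied at a single vertex of one of them.

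Our results leave open the case of two polytopes in $\bR^3$ that are both non-Lipschitz and both have a boundary component of genus at least two, see Section~\ref{s3}.

\section{Proofs}\label{s2}

\begin{definition}
A \emph{spline} is a function $u\in C^1(\bR^d)$ which is a polynomial of degree at most $2$ on each chamber of a finite hyperplane arrangement. It is \emph{homogeneous} if the hyperplanes pass through $0$ and the polynomials are quadratic forms. A homogeneous spline $U$ is \emph{pointed} if $U\ne0$ and $\supp U\setminus\{0\}$ lies in an open half-space whose boundary contains $0$.
\end{definition}

The Laplacian $f=\Delta u$ of a spline is constant on each chamber. Suppose that two chambers share a facet lying in $\{\ell=0\}$, where $\ell$ is affine and $|\nabla\ell|=1$. Mark by $\pm$ the chamber on which $\pm\ell>0$. The difference of the two polynomials vanishes to second order on $\{\ell=0\}$, so
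\begin{equation}\label{eq:jump}
u_+-u_-=\tfrac12(f_+-f_-)\,\ell^2 .
\end{equation}
We call the closed facet a \emph{wall} if $f_+\ne f_-$. The connected components of the complement of the walls are the \emph{cells}. By \eqref{eq:jump}, $u$ is a single polynomial on each cell. Two cells are \emph{adjacent} if they lie on the two sides of a wall. The \emph{singular set} of $u$ is the union of the closed faces of codimension two that belong to at least three walls. A \emph{generic path} is a polygonal path that avoids the faces of codimension two and crosses the hyperplanes transversally.

\begin{lemma}\label{lm:spline}
Let $f$ be constant on each chamber of a finite arrangement. Let $u\in C^1(\bR^d)$ satisfy $\Delta u=f$ in the sense of distributions and vanish on a non-empty open set. Then $u$ is a spline for this arrangement.
\end{lemma}

\begin{proof}
The function $u$ is real analytic on each chamber, so it vanishes on one of them. Suppose that $u$ equals a polynomial $q$ of degree at most $2$ on the chamber marked $-$. Then
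$$u-q-\tfrac12(f_+-f_-)\max(\ell,0)^2$$
is harmonic on the union of the two chambers and their open common facet. It vanishes on the first chamber, hence also on the second. Every chamber is reached in finitely many such steps.
\end{proof}

Let $f\ne0$ be a linear combination of characteristic functions of generalized polytopes, with all harmonic moments zero. Its potential $u_f$ is of class $C^1$ and vanishes near $\infty$. By analyticity it vanishes outside $\conv(\supp f)$. So, by Lemma~\ref{lm:spline}, \emph{$u_f$ is a non-zero spline with compact support}.

\begin{remark}\label{rem:null}
Conversely, the Laplacian of any compactly supported spline has vanishing harmonic moments. One can take, for instance, the simplex spline with $d+3$ knots in general position. For $d=2$ this gives the five-point measure of \cite{PS}.
\end{remark}

We shall localize in two ways. All the polynomial pieces of a spline $u$ that meet at a point $p$ have the same $1$-jet there. Hence, for small $x$,
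$$u(p+x)=u(p)+\langle\nabla u(p),x\rangle+u^p(x),$$
where $u^p$ is a homogeneous spline. Next, if $U$ is a homogeneous spline on $\bR^k$ and $|p|=1$, we call the restriction of $U^p$ to $p^\perp\cong\bR^{k-1}$ the \emph{section} of $U$ at $p$. Near $p$ the function $\Delta U$ is constant in the direction $p$. The Laplacian of the section is the cross-section of this germ, minus the constant $2U(p)$. Therefore the walls and the singular set of the section are the cross-sections of those of $U$ near $p$.

\begin{lemma}\label{lm:pointed}
If $u\ne0$ is a compactly supported spline and $v$ is a vertex of $\conv(\supp u)$, then $u^v$ is pointed. Every pointed spline on $\bR^k$, $k\ge2$, has a pointed section.
\end{lemma}

\begin{proof}
The support of a spline is a union of closed chambers, so the convex hulls in question are polyhedral. We have $v\in\supp u$, and $u$ and $\nabla u$ vanish at $v$. So $u^v(x)=u(v+x)$ for small $x$, which proves the first claim.

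Let $U$ be pointed, and let the unit vector $p$ span an extreme ray of $C=\conv(\supp U)$. Again $p\in\supp U$ and $\nabla U(p)=0$. Thus $p$ lies in the kernel of each quadratic form representing $U$ near $p$. So $U^p$ is non-zero, constant in the direction $p$, and supported in the tangent cone of $C$ at $p$. This cone meets $p^\perp$ in a closed convex cone containing no line.
\end{proof}

\begin{definition}
A homogeneous spline $U$ on $\bR^k$, $k\in\{3,4\}$, is \emph{admissible} if
\begin{equation}\label{eq:adm}
F:=\Delta U=b+a_1\chi_{K_1}-a_2\chi_{K_2},\qquad b\in\bR,\quad a_1,a_2\ge0,
\end{equation}
where each $K_i$ is the cone over one of the two closed regions into which a polyhedral $(k-2)$-sphere divides $S^{k-1}$.
\end{definition}

\begin{lemma}\label{lm:adm}
Let $u$ be a spline on $\bR^d$ with $\Delta u=\rho_1-\rho_2$, where $\rho_1,\rho_2$ are layered. Let $k\in\{3,4\}$ and $k\le d$. Every spline obtained from some $u^p$ by taking $d-k$ successive sections is admissible.
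\end{lemma}

\begin{proof}
An iterated tangent cone of a polyhedral set is its tangent cone at a nearby point. So the Laplacian in question is, up to a constant, the cross-section of the germ of $\rho_1-\rho_2$ at some point $p'$. At most one interface of $\rho_i$ passes through $p'$. If there is none, let $a_i=0$ and let $K_i$ be a half-space.

Otherwise this interface is, near $p'$, the product of $\bR^{d-k}$ and the cone over a polyhedron $\Sigma_i\subset S^{k-1}$. Since the interface is a manifold, $\Sigma_i$ is a homology manifold with the homology of $S^{k-2}$. In dimensions $1$ and $2$ such a polyhedron is a sphere. Of its two sides we choose the one that makes $a_i$ positive.
\end{proof}

We need two facts about the plane. In the first, the walls of a homogeneous spline on $\bR^2$ are regarded as rays, and a line counts as two rays.

\begin{lemma}\label{lm:rays}
Let a homogeneous spline on $\bR^2$ have $m\le4$ walls, with unit direction vectors $r_1,\dots,r_m$ in counterclockwise order. Let $c_j$ be the counterclockwise jump of its Laplacian across $r_j$.
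\begin{itemize}
\item[(i)] If $m\le3$, then the walls form a line or are absent. If $m=4$ and two walls are opposite, then so are the other two.
\item[(ii)] If $m=4$ and the walls lie in a closed half-plane, then no two of them are opposite, and the signs of the $c_j$ alternate.
\item[(iii)] If $m=4$ and the walls lie in no closed half-plane, then $c_1c_3<0$ and $c_2c_4<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Summing \eqref{eq:jump} around the origin gives $\sum_jc_j\det(r_j,x)^2=0$ for all $x$. Equivalently,
\begin{equation}\label{eq:conf}
\sum_j c_jQ(r_j)=0\qquad\text{for every quadratic form }Q.
\end{equation}
The squares of at most three pairwise non-proportional linear forms are linearly independent. So if the walls span at most three lines, each of these lines carries two walls. This proves (i).

Two different lines through $0$ do not fit into a half-plane, so in (ii) no two walls are opposite. Number the walls from one side of the half-plane to the other. For $j=1,2,3$, let $Q$ be the product of two linear forms vanishing on the walls other than $r_j$ and $r_{j+1}$. Then $Q(r_j)Q(r_{j+1})>0$, and \eqref{eq:conf} gives $c_jc_{j+1}<0$.

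In (iii) we have $\det(r_j,r_{j+1})>0$ for all $j$ modulo $4$. The form $Q(x)=\det(r_1,x)\det(x,r_3)$ vanishes at $r_1,r_3$ and is positive at $r_2,r_4$. Hence $c_2c_4<0$, and in the same way $c_1c_3<0$.
\end{proof}

A \emph{crease} of a continuous piecewise linear function is a facet across which its gradient jumps. The crease is \emph{convex} if the function is locally the larger of its two affine pieces, and \emph{concave} otherwise.

\begin{lemma}\label{lm:min}
Let $w$ be a continuous, piecewise linear, compactly supported function on $\bR^2$ that takes a negative value. Then there is a point such that the directions of the convex creases issuing from it lie in no closed half-plane. In particular, at least three convex creases issue from this point.
\end{lemma}

\begin{proof}
The set $M$ on which $w$ attains its minimum is compact and polyhedral. Place the origin at a vertex of $\conv M$, and choose a linear form $\lambda$ that is positive on $M\setminus\{0\}$. Let $h_0\ge0$ be the positively homogeneous function that equals $w-w(0)$ near $0$. For small $\varepsilon>0$ the function $h=h_0+\varepsilon\lambda$ is positive away from $0$, and it has the same creases as $h_0$.

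Thus $\Pi=\{h\le1\}$ is a compact polygon with $0$ in its interior. If $y\in\prt\Pi$ is not on a convex crease, then $\Pi$ contains a closed half-disk centered at $y$. So all the vertices of $\conv\Pi$ lie on convex creases. Since $0$ is an interior point of $\Pi$, these vertices lie in no closed half-plane bounded by a line through $0$.
\end{proof}

\medskip
We now study an admissible spline $U$ on $\bR^3$. Its walls and cells will be identified with their traces on $S^2$. The sets $D_i=K_i\cap S^2$ are closed disks bounded by Jordan polygons $\gamma_i$. In particular, \emph{the sets $\inte D_i$ and $S^2\setminus D_i$ are connected}. The complement of $\gamma_1\cup\gamma_2$ is the disjoint union of the open sets
$$T=\inte D_1\setminus D_2,\qquad B=\inte D_2\setminus D_1,$$
$$I=\inte D_1\cap\inte D_2,\qquad O=S^2\setminus(D_1\cup D_2),$$
and $F$ is constant on each of them. When $a_1,a_2>0$, the values of $F$ on $I$ and on $O$ lie strictly between its bottom value $b-a_2$ on $B$ and its top value $b+a_1$ on $T$.

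Let $X(U)\subset S^2$ be the trace of the singular set. All walls lie on $\gamma_1\cup\gamma_2$, so Lemma~\ref{lm:rays} applies to the section of $U$ at any point of $S^2$. By part (i), the walls are locally arcs of great circles away from $X(U)$, and exactly four walls issue from each $p\in X(U)$. Two of the four belong to $\gamma_1$ only, and two to $\gamma_2$ only. So if $X(U)\neq\emptyset$, then $a_1,a_2>0$, and the four sectors at $p$ lie alternately in $T\cup B$ and in $I\cup O$. There are two possibilities.
\begin{itemize}
\item The point $p$ is a \emph{touching point}, as in Lemma~\ref{lm:rays}(ii). The jumps alternate in sign, so the two sectors in $T\cup B$ are both in $T$ or both in $B$.
\item The point $p$ is a \emph{crossing point}, as in Lemma~\ref{lm:rays}(iii). Two consecutive jumps are positive, so one sector is in $T$ and one is in $B$.
\end{itemize}

If $U$ is pointed, we choose coordinates so that $\supp U\setminus\{0\}\subset\{x_3>0\}$. We denote by $\Omega$ the cell containing the hemisphere $\{x_3\le0\}$. Both $U$ and $F$ vanish on $\Omega$.

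\begin{lemma}\label{lm:sign}
Let $U$ be a pointed admissible spline on $\bR^3$.
\begin{itemize}
\item[(i)] There is a crossing point. In particular $a_1,a_2>0$, and $T$ and $B$ are non-empty.
\item[(ii)] If $F<0$ on all cells adjacent to $\Omega$, then $\Omega\subset\overline T$. If $F>0$ on all of them, then $\Omega\subset\overline B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The restriction of $\prt U/\prt x_3$ to the plane $x_3=1$ is non-zero, continuous, piecewise linear and compactly supported. Its creases lie on walls. Apply Lemma~\ref{lm:min} to this function or to its negative.

(ii) Suppose that $F<0$ on all cells adjacent to $\Omega$. Then $0$ is not the smallest value of $F$, so $\Omega$ does not meet $B$. Suppose that $\Omega$ meets $I$. Then $F=0$ on $I$ and $F>0$ on $T$, so $F\ge0$ on $\inte D_1$. Join a point of $\Omega\cap I$ to a point of $T$ by a generic path in the connected set $\inte D_1$. When the path first leaves $\Omega$, it enters an adjacent cell on which $F\ge0$. This is a contradiction. The same argument with $S^2\setminus D_2$ in place of $\inte D_1$ shows that $\Omega$ does not meet $O$. Hence $\Omega\subset\overline T$.

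The second claim follows by replacing $U$ with $-U$ and interchanging the indices $1$ and $2$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{pr:key}
Let $U$ be an admissible spline on $\bR^3$. If $\chi_{K_1}$ is non-increasing in the direction of some vector $e\ne0$, then $U$ is not pointed.
\end{proposition}

\begin{proof}
Suppose that $U$ is pointed. Replace $U$ by $-U$, $e$ by $-e$, and each $K_i$ by the closure of its complement. This preserves the hypotheses, with a new constant $b$. So we may assume that the third coordinate of $e$ satisfies $e_3\le0$.

The function $W=\langle e,\nabla U\rangle$ is continuous, piecewise linear and positively homogeneous. By \eqref{eq:jump},
$$W_+-W_-=(F_+-F_-)\,\ell(e)\,\ell .$$
So $W$ has a convex crease exactly where $F$ jumps upwards in the direction $e$. By \eqref{eq:adm} this can happen only on $\prt K_2$. Since $\gamma_2$ is a Jordan curve, the restriction of $W$ to the plane $x_3=1$ has at most two convex creases issuing from any point. This restriction has compact support, so it is non-negative by Lemma~\ref{lm:min}. Therefore $W\ge0$ on $\bR^3$.

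Thus $U$ is non-decreasing along every line $x+te$. If $e_3=0$, then $U$ vanishes near both ends of each such line, so $U=0$, which is excluded. Hence $e_3<0$. Then $U(x+te)=0$ for large $t$, and so $U\le0$.

On a cell adjacent to $\Omega$ we have $U=\frac12F\ell^2$ with $F\neq 0$, by \eqref{eq:jump}. Hence $F<0$ on all such cells. Lemma~\ref{lm:sign} gives $\Omega\subset\overline T\subset D_1$, so $K_1$ contains the half-space $\{x_3\le0\}$. Every ray $x+te$, $t\geq 0$, eventually lies in this half-space, and $\chi_{K_1}$ is non-increasing along it. So $K_1=\bR^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Suppose that $\rho_1\ne\rho_2$. Then $u=u_{\rho_1-\rho_2}$ is a non-zero spline with compact support. Let $v$ be a vertex of $\conv(\supp u)$. By Lemmas~\ref{lm:pointed} and \ref{lm:adm}, the spline $u^v$ is pointed and admissible. Its cone $K_1$ is a half-space, or the tangent cone of a Lipschitz polytope, or the closure of the complement of such a cone. In each case $K_1$ is the region below a graph in suitable coordinates, so $\chi_{K_1}$ is non-increasing in some direction. This contradicts Proposition~\ref{pr:key}.
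\end{proof}

\begin{remark}\label{rem:hemi}
The proof uses less than the Lipschitz condition. It is enough that at each vertex of $\rho_1$ the outer normals of the incident faces lie in a closed hemisphere. This includes the standard non-Lipschitz example of two crossed bricks.
\end{remark}

Parts (b) and (c) rest on a lower bound for the number of singular points.

\begin{proposition}\label{pr:degree}
Let $U$ be an admissible spline on $\bR^3$. Then $X(U)$ is empty, or is a pair of antipodal points, or has at least $6$ points. If $U$ is pointed, then $X(U)$ has at least $7$ points.
\end{proposition}

\begin{proof}
Write $X=X(U)$. A wall issuing from a point of $X$ continues along its great circle until it next meets $X$. This gives a $4$-regular graph $G$ embedded in $S^2$, with vertex set $X$, possibly with loops and multiple edges. In Steps 1--3 we assume that $1\le|X|\le5$.

\smallskip
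\noindent\emph{Step 1. There are no loops, and multiple edges join antipodal vertices.}
A loop, or a pair of edges joining two non-antipodal vertices, is a whole great circle $C$ carrying at most two vertices. By Lemma~\ref{lm:rays}(i), each of these vertices sends exactly one edge into each open hemisphere bounded by $C$. One of the two hemispheres contains at most two vertices. An open hemisphere contains no loops or multiple edges. So if this hemisphere contained any vertices, at least four edges would run from them to $C$, whereas at most two are available. Hence it contains none. An edge entering it then returns to $C$ at the antipode of its starting point. But this antipode is not a vertex, a contradiction.

This settles the case $|X|\le2$. Assume now that $3\le|X|\le5$.

\smallskip
\noindent\emph{Step 2. The set $X$ consists of two antipodal pairs.}
If a vertex has no multiple edges, then $|X|=5$ and this vertex is adjacent to all the others. So if at most one pair of vertices were multiply joined, $G$ would contain the complete graph on five vertices, which is not planar. Hence there are two multiply joined pairs, $\pm p$ and $\pm s$. Let $C$ be the great circle through them.

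The edges from $p$ to $-p$ and from $s$ to $-s$ are half-circles not contained in $C$. A half-circle from $p$ to $-p$ meets every half-circle from $s$ to $-s$ on the same side of $C$. So the edges from $p$ to $-p$ lie on one side of $C$, and those from $s$ to $-s$ on the other.

A fifth vertex $r$ would be adjacent to $\pm p$ and $\pm s$. It cannot lie on $C$, since all four of its edges would then run along $C$. Say it lies on the same side as the edges from $p$ to $-p$. Then its edges to $s$ and $-s$ form a half-circle that meets those edges, which is impossible. Hence $X=\{\pm p,\pm s\}$.

\smallskip
\noindent\emph{Step 3. This configuration does not occur.}
The edges at $p$ run along $C$ or to one side of it, so $p$ is a touching point. No two of these edges are opposite, so at least three of them end at $-p$. These bound two adjacent lunes, which are cells. One of the two, $L$, has its sector at $p$ in $I\cup O$. The two neighboring sectors are both in $T$ or both in $B$. Since $F$ is constant along each side of an edge, $\prt L\subset\overline T$ or $\prt L\subset\overline B$.

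In the first case $\prt L$ misses the connected sets $\inte D_2\supset I$ and $S^2\setminus D_1\supset O$. In the second case it misses the connected sets $\inte D_1\supset I$ and $S^2\setminus D_2\supset O$. Either way, $L$ contains all of $I$ or all of $O$, and the set that it contains is non-empty. The same holds for a lune $L'$ with corners $\pm s$. The two lunes are disjoint, so $I\cup O\subset L\cup L'$. However, there is a second sector at $p$ in $I\cup O$, and it lies in neither lune. This contradiction proves the first claim of the proposition.

\smallskip
\noindent\emph{Step 4. The pointed case.}
Now $X\ne\emptyset$ by Lemma~\ref{lm:sign}(i), and all walls lie in an open hemisphere. So $G$ is a simple graph containing all the walls, and $|X|\ge6$. Suppose that $|X|=6$. Then $G$ is the graph of the octahedron. Its eight cells take, in a checkerboard pattern, the values that $F$ has on $T\cup B$ and on $I\cup O$.

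The cell $\Omega$ is the exterior of a triangle, and the three corners of this triangle are touching points. By Lemma~\ref{lm:rays}(ii), $F$ has the same sign on the three cells adjacent to $\Omega$, say negative. Then $\Omega\subset\overline T$ by Lemma~\ref{lm:sign}(ii). The other three cells with the same checkerboard color as $\Omega$ lie opposite to $\Omega$ at its corners, so they too are contained in $\overline T$. Hence $B=\emptyset$, contrary to Lemma~\ref{lm:sign}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b) and (c)]
Suppose that $\rho_1\ne\rho_2$. Let $u=u_{\rho_1-\rho_2}$, and let $v$ be a vertex of $\conv(\supp u)$. By Euler's formula, a simple graph with $n_0\ge3$ vertices and $n_1$ edges, embedded in a closed connected surface $\Sigma$, satisfies
\begin{equation}\label{eq:euler}
n_1\le 3n_0-3\chi(\Sigma).
\end{equation}

(c) The singular set $\Gamma$ of $u$ is a finite union of segments. It lies on the interfaces of $\rho_1$, because an interface of $\rho_2$ alone provides only two walls along a segment. Near any point $p$ the set $\Gamma$ is the cone over $X(u^p)$, and $u^p$ is admissible. By Proposition~\ref{pr:degree}, $\Gamma$ is therefore a graph with straight edges in which every vertex has degree at least $6$. Moreover $v$ is a vertex of degree at least $7$. The component of $\Gamma$ containing $v$ is a simple graph with $n_1>3n_0$. It lies on a single interface $\Sigma$ of $\rho_1$, and $\chi(\Sigma)\ge0$. This contradicts \eqref{eq:euler}.

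(b) Taking $d-4$ successive pointed sections of $u^v$, we obtain a pointed admissible spline $U$ on $\bR^4$. Let $\Gamma$ be the trace of its singular set on $S^3$. As before, $\Gamma$ lies on the $2$-sphere $\Sigma=\prt K_1\cap S^3$. The directions in which $\Gamma$ leaves a point $p\in S^3$ form the set $X(U')$, where $U'$ is the section of $U$ at $p$. All these sections are admissible, and one of them is pointed. By Proposition~\ref{pr:degree}, $\Gamma$ is a non-empty graph with geodesic edges in which every vertex has degree at least $6$. It lies in an open hemisphere, so it is simple. Thus $n_1\ge3n_0$, which contradicts \eqref{eq:euler} with $\chi(\Sigma)=2$.
\end{proof}

\begin{remark}
Parts (a) and (b) remain true if one is given the harmonic moments of $\omega\rho_1$ and $\omega\rho_2$, where $\omega$ is a fixed positive continuous function. Indeed, let $u$ be the potential of $\omega(\rho_1-\rho_2)$, and let $v$ be a vertex of $C=\conv\supp(\rho_1-\rho_2)$. Then $u$ vanishes outside $C$, and its second derivatives belong to $\mathrm{BMO}$ by the Calder\'on--Zygmund estimates. The Hessians of the functions $r^{-2}u(v+rx)$ have the same $\mathrm{BMO}$ norm, and these functions vanish on a fixed half-space. So they are bounded in $W^{2,q}_{\rm loc}$ for all $q<\infty$.

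Along some sequence $r\to0$ they converge in $C^1_{\rm loc}$ to a function $U$. It vanishes outside the tangent cone of $C$ at $v$, and $\Delta U$ is $\omega(v)$ times the conical germ of $\rho_1-\rho_2$ at $v$. By Lemma~\ref{lm:spline}, $U$ is a spline. Its $1$-jet at $0$ vanishes, so it is homogeneous and pointed. The proofs of (a) and (b) now apply with $U$ in place of $u^v$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $S$ be the set of all vertices of $\rho_1$ and $\rho_2$. By \cite[Theorem~1]{ABR}, the characteristic function of a generalized polytope is, almost everywhere, a linear combination of those of simplices spanned by its vertices. For a $d$-simplex $\sigma$ and small $\zeta\in\bC^d$ one has, see \cite{GPSS},
$$\int_\sigma\frac{dx}{(1-\langle x,\zeta\rangle)^{d+1}}=\frac{\operatorname{Vol}\sigma}{\prod_{v}(1-\langle v,\zeta\rangle)},$$
where $v$ runs over the vertices of $\sigma$ and the pairing is bilinear. So $f=\rho_1-\rho_2$ satisfies
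$$\sum_{j\ge0}\binom{j+d}{d}t^j\int\langle x,\zeta\rangle^jf(x)\,dx=\frac{R_\zeta(t)}{\prod_{v\in S}(1-t\langle v,\zeta\rangle)},$$
where $R_\zeta$ is a polynomial of degree at most $2n-d-1$. If $\langle\zeta,\zeta\rangle=0$, then the polynomials $\langle x,\zeta\rangle^j$ are harmonic. By assumption the left side is then $O(t^{2n-d})$, so $R_\zeta=0$. These polynomials span the space of all harmonic polynomials. Hence all harmonic moments of $f$ vanish.
\end{proof}

For Theorem~\ref{th:ext} we need one more observation.

\begin{lemma}\label{lm:depth}
Let $g$ be a compactly supported spline on $\bR^k$, $k\ge2$. Suppose that its cells are divided into \emph{charged} and \emph{neutral} ones. Suppose further that no two neutral cells are adjacent, and that each charged cell is adjacent to a cell on which $g=0$. Then $g=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:jump}, on each charged cell $g$ has the form $c\ell^2$ with $\ell$ affine. Suppose that $g\ne0$. Choose a cell $Z$ on which $g$ is a non-zero polynomial $q$, taking $Z$ neutral if possible. Then $Z$ is bounded, and on every adjacent cell $g$ has the form $c\ell^2$, possibly with $c=0$. So each wall of $Z$, lying in a hyperplane $\{\ell'=0\}$, gives a representation
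$$q=c\ell^2+c'\ell'^2,\qquad c'\ne0 .$$
Homogenize $q$ to a quadratic form in $k+1\ge3$ variables. Its rank is $1$ or $2$, so its kernel is non-zero. In both cases the homogenization of $\ell'$ vanishes on this kernel. Therefore the hyperplanes of all the walls of $Z$ pass through one point $o$, possibly at infinity.

Take a point of $Z$ on none of these hyperplanes, and move it along the straight ray leading away from $o$. It never meets a wall of $Z$. So $Z$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Suppose that $f=\chi_{P_1}-\chi_{P_2}\ne0$. Then $u=u_f$ is a non-zero spline vanishing outside $P_1\cup P_2$.

(a) Call a cell charged if $f\ne0$ on it. Join a cell with $f=1$ to $\infty$ by a generic path in the complement of $P_2$. When the path first leaves this cell, it enters the complement of $P_1\cup P_2$. So the cell is adjacent to one on which $u=0$. Cells with $f=-1$ are treated symmetrically. This contradicts Lemma~\ref{lm:depth}.

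(b) By Theorem~\ref{th:main}(b) we may assume that $d=3$. Let $v$ be a vertex of $\conv(\supp u)$, and let $U=u^v$. By Lemma~\ref{lm:sign}(i), $v$ lies on both boundaries. So $F=\chi_{K_1}-\chi_{K_2}$, where $K_i$ is the tangent cone of $P_i$ at $v$, and $U=0$ on $O$. Call a cell of $U$ charged if $F\ne0$ on it.

Let $Z$ be a cell with $F=1$. If $O\ne\emptyset$, then a generic path from $Z$ to $O$ in $S^2\setminus D_2$ enters $O$ as soon as it leaves $Z$. If $O=\emptyset$, then $F=1$ on the connected set $S^2\setminus D_2$, so $Z$ is the only cell with $F>0$. Since $\Omega\not\subset\overline T$, Lemma~\ref{lm:sign}(ii) shows that $Z$ is adjacent to $\Omega$. In both cases $Z$ is adjacent to a cell on which $U=0$. The same holds for cells with $F=-1$.

The restriction of $U$ to the plane $x_3=1$ is a non-zero compactly supported spline, whose walls and cells are the traces of those of $U$. This contradicts Lemma~\ref{lm:depth}.
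\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hull}]
If the convex hulls of $P_1$ and $P_2$ differ, then some vertex $v$ of $\conv(P_1\cup P_2)$ belongs to only one of the two bodies, say $P_1$. Let $u$ be the potential of $\chi_{P_1}-\chi_{P_2}$. Then $v$ is a vertex of $\conv(\supp u)$. Taking $d-3$ pointed sections of $u^v$, we obtain a pointed spline on $\bR^3$ whose Laplacian takes only the values $0$ and $1$.

Its walls cut out on the plane $x_3=1$ a non-empty finite graph with straight edges, whose vertices are the singular points. Let this graph have $n_0$ vertices and $n_1$ edges. The jumps around each vertex alternate in sign. So each degree $\delta$ is even and at least $4$. If $\delta=4$, then Lemma~\ref{lm:rays} shows that one of the four angles exceeds $\pi$. If $\delta\ge 6$, then $\delta\le 3(\delta/2-1)$. In either case the vertex has at most $3(\delta/2-1)$ angles smaller than $\pi$. The total number of such angles is therefore at most $3(n_1-n_0)$.

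On the other hand, the graph has at least $n_1-n_0+1$ bounded faces. Each of them has at least three angles smaller than $\pi$, at the vertices of its convex hull. This contradiction proves the first claim. If $P_1$ is convex, it follows that $P_2\subset P_1$. The volumes are equal, so $P_2=P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Let $P_1$ be star-shaped with respect to $0$. Put $f=\chi_{P_1}-\chi_{P_2}$ and $u=u_f$. The function $w=\langle x,\nabla u\rangle-2u$ is continuous, piecewise linear and compactly supported. By \eqref{eq:jump},
$$w_+-w_-=-(f_+-f_-)\,\ell(0)\,\ell .$$
On a wall not contained in $\prt P_2$, choose $\ell$ to be positive on the side of $P_1$. Then $f_+-f_-=1$ and $\ell(0)\ge0$, so this wall is not a convex crease. Hence all convex creases lie on the Jordan curve $\prt P_2$, and $w\ge0$ by Lemma~\ref{lm:min}.

It follows that $t^{-2}u(tx)$ is non-decreasing in $t>0$, so $u\le0$. By \eqref{eq:jump}, $f=-1$ on all cells adjacent to the unbounded cell.

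Suppose that $P_1\ne P_2$. The areas are equal, so some cell has $f=1$. Join $\infty$ to this cell by a generic path in the complement of $P_2$. When the path first leaves the unbounded cell, it enters a cell with $f=1$, a contradiction.
\end{proof}

\section{Open problems}\label{s3}

\noindent
{\bf 1.} Theorem~\ref{th:main} answers Problem~\ref{prob:main} completely for $d\ge4$, but not for $d=3$. In a three-dimensional counterexample, each of the two polytopes would have a boundary component of genus at least two. By Remark~\ref{rem:hemi}, each would also have a vertex at which the outer normals positively span $\bR^3$. If the densities were equal, then by Theorem~\ref{th:ext}(b) the union would enclose a cavity in which the potentials differ.

\begin{problem}
Does such a pair exist?
\end{problem}

\medskip
\noindent
{\bf 2.} Generalized polytopes may touch themselves along faces of codimension two. Arbitrarily many walls can then meet, and Propositions~\ref{pr:key} and \ref{pr:degree} do not apply. By Lemma~\ref{lm:spline}, non-uniqueness in this class is equivalent to a positive answer to the following question.

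\begin{problem}
For $d\ge3$, is there a non-zero compactly supported spline on $\bR^d$ whose Laplacian takes only the values $0,\pm1$?
\end{problem}

\medskip
\noindent
{\bf 3.} Our proofs give no method of reconstruction.

\begin{problem}
Find an efficient and stable algorithm that recovers a homogeneous Lipschitz polyhedron in $\bR^3$ with $n$ vertices from its harmonic moments of degree at most $2n-4$.
\end{problem}

\end{document}
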